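\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of a sharp bound for generalized\\
Diophantine tuples over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be algebraically closed of characteristic $0$, and let $n$ be a
nonzero polynomial over $\F$. A set $A\subset\F[x]$ has property $D_k(n)$ if
adding $n$ to the product of any two different members gives a $k$-th power.
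Tsang and Yip showed that when $k\ge18$, such a set has at most six elements
unless it belongs to one explicit family. We give a short, self-contained
proof of their theorem, which also lowers the bound to four. This is best
possible for every $k\ge18$. The proof uses a $3\times3$ determinant with a
column of ones and a single Wronskian estimate, and it treats square and
nonsquare $n$ together.
\end{abstract}
\maketitle

\section{Introduction}

Fermat noticed that the product of any two of the numbers $1,3,8,120$ is one
less than a square. Sets of positive integers with this property are known as
\emph{Diophantine tuples}, and by a theorem of He, Togb\'e, and Ziegler
\cite{HTZ19}, none of them has five elements. Dujella's book \cite{D24} gives
the history of the subject and of its many variants.

One such variant asks, for fixed integers $k\ge2$ and $n\ne0$, that $ab+n$ be
the $k$-th power of a nonnegative integer whenever $a\ne b$ belong to the set.
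Write $M_k(n)$ for the supremum of the sizes of such sets of positive integers.
One expects a bound on $M_k(n)$ that does not involve $n$. Under the
Lander--Parkin--Selfridge conjecture \cite{LPS67}, Croot and Yip \cite{CY}
obtained $M_k(n)\le21738$ for $k\ge25$, and Tsang and Yip \cite{TY} obtained
$M_k(n)\le5$ for $k\ge7$.

This paper concerns the same question for polynomials. Fix an algebraically
closed field $\F$ of characteristic $0$ and a nonzero $n\in\F[x]$. As in
\cite{TY}, a \emph{Diophantine tuple with property $D_k(n)$} is a set
$A\subset\F[x]$ such that $ab+n\in\{f^k:f\in\F[x]\}$ whenever $a,b\in A$ and
$a\ne b$. Both $0\in A$ and $ab+n=0$ are permitted.

For $n=1$ and sets of nonzero polynomials that are not all constant, the bound
$7$ for $k=2$ is due to Dujella and Jurasi\'c \cite{DJ10}, and the bounds
$5,4,3$ for $k=3$, $k=4$, $k\ge5$ are due to Dujella and Luca \cite{DL07}.
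Tsang and Yip \cite[Theorem 1.1]{TY} recently treated arbitrary $n$. Under the
hypotheses of Theorem~\ref{thm:main} below, they proved that $|A|\le6$, and
that $|A|\le5$ if $k$ is even and $n$ is not a square. Our purpose is to give
a simpler proof, which yields both assertions in the following stronger form.

\begin{thm}\label{thm:main}
Let $k\ge18$, let $n\in\F[x]$ be nonzero, and let $A\subset\F[x]$ have
property $D_k(n)$. Exclude the case in which $n$ is a $k$-th power and there is
$s\in\F[x]$ with $n=s^2$ and $A\subset s\F$. Then
\[
        |A|\le4.
\]
\end{thm}

As observed in \cite{TY}, the exclusion is needed, because the whole of $s\F$
has property $D_k(s^2)$ when $s^2$ is a $k$-th power. The bound $4$ is attained
for every $k$ by
\[
        n=x^k,\qquad A=\{0,\,-1,\,x^k,\,x^k-1\},
\]
where the six values of $ab+n$ are $x^k,x^k,x^k,0,1,x^{2k}$. This is Euler's
triple $\{a,b,a+b+2r\}$ with $r^2=ab+n=0$, together with the element $0$; it
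makes use of both conventions above.

An \emph{affine $\F$-line} will mean a subset $p+\F h$ of $\F(x)$ with $h\ne0$.
Any two distinct points lie on exactly one such line. We deduce
Theorem~\ref{thm:main} from a statement about five elements.

\begin{prop}\label{prop:five}
Let $k\ge18$, and let $A\subset\F[x]$ have property $D_k(n)$. Suppose that
$a_1,a_2,a_3,b,c\in A$ are pairwise distinct, that $bc\ne0$, and that
\[
        (a_ib+n)(a_ic+n)\ne0\qquad(1\le i\le3).
\]
Then the affine $\F$-line through $a_1$ and $a_2$ contains $a_3$, $-n/b$, and
$-n/c$.
\end{prop}

The proof in \cite{TY} starts from the singular matrix
$(a_ib_j+n)_{1\le i,j\le3}$ attached to six elements of $A$, and shows that
cross-ratios of its entries are constant. Much of the work then goes into
finding a nonconstant cross-ratio. This takes a valuation argument for
nonsquare $n$, a geometric argument and the Combinatorial Nullstellensatz for
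square $n$, and a lemma for extending four elements to six.

Our observation is that one column can be replaced by $(1,1,1)^T$. The matrix
remains singular, and its entries remain $k$-th powers. This saves an element
of $A$. More importantly, the cross-ratios now include the plain ratios
$(a_ib+n)/(a_jb+n)$. Their constancy puts $A$ on a line, and none of the
arguments just listed is needed.

Several ingredients come from earlier work. From \cite[Section 4]{TY} we keep
the use of a six-term sum together with a product identity, the grouping of
proportional terms, and the parity count that leads to the threshold $18$. In
place of the two theorems of Vaserstein and Wheland \cite{VW03} applied there,
we estimate one Wronskian directly, by the classical method found in
Newman--Slater \cite{NS79} and Brownawell--Masser \cite{BM86}. Taking the
determinant of three solutions of a three-term equation is an older device; see
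\cite{EGST88} and, over function fields, \cite{BM91,M90}. From that point of
view, our extra column is the trivial solution of
$(a_2-a_3)X^k+(a_3-a_1)Y^k+(a_1-a_2)Z^k=0$.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:warmup} presents the
determinant identity and illustrates it over the integers.
Section~\ref{sec:prelim} recalls what we need about Wronskians.
Proposition~\ref{prop:five} is proved in Section~\ref{sec:prop}, and
Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{A warm-up: the identity and an integer analogue}\label{sec:warmup}

The identity behind the proof holds in any integral domain.

\begin{lem}\label{lem:identity}
In an integral domain, let $n\ne0$, let $a_1,a_2,a_3$ be pairwise distinct, and
let $b,c$ be distinct and nonzero. Put $u_i=a_ib+n$ and $w_i=a_ic+n$. Then
\begin{equation}\label{eq:six}
        u_1w_2+u_2w_3+u_3w_1=u_2w_1+u_3w_2+u_1w_3.
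\end{equation}
The three terms on the left have the same product as the three on the right,
and no nonzero term on the left equals a term on the right.
\end{lem}

\begin{proof}
The columns of
\[
        \begin{pmatrix}1&u_1&w_1\\1&u_2&w_2\\1&u_3&w_3\end{pmatrix}
\]
are combinations of $(1,1,1)^T$ and $(a_1,a_2,a_3)^T$. So the determinant
vanishes, which is \eqref{eq:six}. Both products equal $u_1u_2u_3w_1w_2w_3$.

Let $u_iw_j\ne0$ be a term on the left, and let $\ell$ be the third index. The
terms on the right are $u_iw_\ell$, $u_\ell w_j$, and $u_jw_i$. Subtracting
them from $u_iw_j$ gives, respectively,
\[
        u_ic(a_j-a_\ell),\qquad w_jb(a_i-a_\ell),\qquad n(a_i-a_j)(b-c),
\]
and none of these is zero.
\end{proof}

As an illustration, which is not used later, we insert this lemma into the
argument of \cite[Theorem 2.2]{TY}. The hypothesis is the following conjecture
from \cite{LPS67}.

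\begin{conj}[Lander--Parkin--Selfridge]\label{conj:LPS}
If two nonempty sums of $k$-th powers of positive integers are equal and have
no term in common, then they have at least $k$ terms in total.
\end{conj}

\begin{thm}
Conjecture~\ref{conj:LPS} implies that $M_k(n)\le4$ for all integers $k\ge7$
and $n\ne0$.
\end{thm}

\begin{proof}
Suppose that a tuple contains five distinct positive integers
$a_1,a_2,a_3,b,c$. Each term of \eqref{eq:six} is then the $k$-th power of a
nonnegative integer. At most one $u_i$ and at most one $w_j$ vanish, so some
term is positive, and hence both sides are. By Lemma~\ref{lem:identity}, the
nonzero terms give a counterexample to the conjecture, as there are at most
$6<k$ of them.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We call nonzero polynomials $f,g$ \emph{proportional}, and write $f\sim g$, if
$f/g\in\F^\times$. Since $\F$ is algebraically closed, a polynomial
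proportional to a $k$-th power is a $k$-th power. The multiplicity of
$\alpha\in\F$ as a root of $f$ is written $v_\alpha(f)$.

The \emph{Wronskian} of $f_1,\dots,f_r\in\F[x]$ is
\[
        W=\det\bigl(f_i^{(j-1)}\bigr)_{1\le i,j\le r}.
\]
It is alternating and $\F$-multilinear in the $f_i$. Suppose that the $f_i$ are
linearly independent over $\F$. Then $W\ne0$. Indeed, after a change of basis
the $f_i$ are monic of distinct degrees, and the leading coefficient of $W$ is
the Vandermonde determinant of these degrees, which is nonzero in
characteristic $0$.

In each term of the expansion of $W$, the $f_i$ are differentiated
$0,1,\dots,r-1$ times, in some order. Therefore
\begin{equation}\label{eq:deg}
        \deg W\le\sum_{i=1}^r\deg f_i-\binom r2.
\end{equation}
For the same reason, if $\alpha\in\F$ and $I$ is any set of $t$ indices, then
\begin{equation}\label{eq:val}
        v_\alpha(W)\ge\sum_{i\in I}v_\alpha(f_i)-\sum_{j=1}^t(r-j).
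\end{equation}

\section{Proof of Proposition~\ref{prop:five}}\label{sec:prop}

\subsection{Linear independence of powers}
The next lemma takes the place of Conjecture~\ref{conj:LPS}. It combines
\cite[Proposition 4.4]{TY} with the cases of \cite[Corollary 4.2]{TY} that we
need, and we prove it from scratch.

\begin{lem}\label{lem:indep}
Let $k\ge18$, and let $y_1,\dots,y_m\in\F[x]$ be nonzero, pairwise
nonproportional $k$-th powers. Suppose that $m\le5$, or that $m=6$ and
$y_1y_2y_3\sim y_4y_5y_6$. Then $y_1,\dots,y_m$ are linearly independent over
$\F$.
\end{lem}

\begin{proof}
Take a counterexample with $m$ minimal. Then $m\ge3$ and any $m-1$ of the $y_i$
are independent, so a nontrivial relation involves all of them. The hypotheses
survive multiplying the $y_i$ by nonzero constants, and also dividing them by
their gcd, which is a $k$-th power. We may thus assume that
\[
        y_1+\dots+y_m=0,\qquad\gcd(y_1,\dots,y_m)=1.
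\]
Let $W\ne0$ be the Wronskian of $m-1$ of the $y_i$. Because their total sum is
zero, changing the omitted polynomial affects at most the sign of $W$. Put
$D=\sum_{i=1}^m\deg y_i$. Omitting a polynomial of largest degree, we get from
\eqref{eq:deg} that
\begin{equation}\label{eq:upper}
        \deg W<\frac{m-1}{m}D\le\frac56D.
\end{equation}

For $\alpha\in\F$, define the integer $e_\alpha$ by
$\sum_{i=1}^m v_\alpha(y_i)=ke_\alpha$.

\begin{claim}
For every $\alpha\in\F$, we have $v_\alpha(W)\ge(k-3)e_\alpha$.
\end{claim}

\begin{poc}
We may assume that $e_\alpha>0$. Compute $W$ by omitting a polynomial that does
not vanish at $\alpha$. Let $I$ index the $y_i$ that do vanish at $\alpha$, so
that $|I|\le e_\alpha$. If $m\le5$, then \eqref{eq:val} gives
$v_\alpha(W)\ge ke_\alpha-3|I|$, which suffices.

Let $m=6$. The product condition shows that $e_\alpha$ is even. If
$e_\alpha\ge4$, then \eqref{eq:val} gives
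\[
        v_\alpha(W)\ge ke_\alpha-(4+3+2+1)\ge(k-3)e_\alpha.
\]
If $e_\alpha=2$, the product condition shows that $I=\{i,j\}$ with $i\le3<j$
and $v_\alpha(y_i)=v_\alpha(y_j)=k$. Choose $\lambda\in\F$ with
$v_\alpha(y_j-\lambda y_i)\ge k+1$. Replacing $y_j$ by $y_j-\lambda y_i$ leaves
$W$ unchanged, so \eqref{eq:val} gives
\[
        v_\alpha(W)\ge k+(k+1)-(4+3)=2(k-3).\qedhere
\]
\end{poc}

Since $\sum_\alpha ke_\alpha=D$, summing over $\alpha$ yields
$\deg W\ge(1-3/k)D\ge\frac56D$. This contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:five}}
It remains to apply Lemma~\ref{lem:indep} to the identity \eqref{eq:six}. The
count of classes below follows \cite[Claim 4.9]{TY}.

\begin{proof}[Proof of Proposition~\ref{prop:five}]
In the notation of Lemma~\ref{lem:identity}, the six terms of \eqref{eq:six}
are nonzero $k$-th powers. Sort them into proportionality classes.
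Representatives of the classes are linearly independent by
Lemma~\ref{lem:indep}; when there are six classes, the product condition comes
from Lemma~\ref{lem:identity}. Hence \eqref{eq:six} remains true if we keep
only the terms of any one class.

It follows that every class has at least two terms. Moreover, a class of
exactly two terms lies on one side of \eqref{eq:six}, since terms on opposite
sides are unequal. Each side has three terms, so the classes cannot be three
pairs. Thus there are at most two classes.

Suppose that there are two, with representatives $R$ and $S$, where the class
of $R$ has two or three terms. Let $\delta$ be its number of terms on the left
minus its number on the right. Then $\delta$ is $\pm2$ or odd, so $\delta\ne0$.
Equating the products of the terms on the two sides gives
$(R/S)^\delta\in\F^\times$. Hence $R\sim S$, a contradiction.

So all $u_iw_j$ with $i\ne j$ are proportional. Comparing terms with a common
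factor, we find that $u_1\sim u_2\sim u_3$ and $w_1\sim w_2\sim w_3$. As
$a_i=-n/b+u_i/b$, the line $-n/b+\F\,(u_1/b)$ contains $a_1,a_2,a_3$, and
$-n/b$. In the same way, the line through $a_1$ and $a_2$ contains $-n/c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We show that a tuple with five or more elements lies on a line, and then that
this line passes through the origin.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ have property $D_k(n)$ with $|A|\ge5$. We must prove that we are in the
excluded case.

\begin{claim}
The set $A$ is contained in an affine $\F$-line $L$.
\end{claim}

\begin{poc}
Suppose first that $bc+n=0$ for some distinct $b,c\in A$. Then $bc\ne0$, and
for every other $a\in A$, both $ab+n=b(a-c)$ and $ac+n=c(a-b)$ are nonzero. Fix
distinct $a_1,a_2\in A\setminus\{b,c\}$, and apply Proposition~\ref{prop:five}
with each remaining element as $a_3$; there is at least one. The line through
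$a_1$ and $a_2$ contains every such $a_3$, as well as $-n/b=c$ and $-n/c=b$.

If there is no such pair, fix distinct $a_1,a_2\in A$, taking $a_1=0$ if
$0\in A$. For any other $a_3\in A$ there are two further elements $b,c\in A$,
and they are nonzero. By Proposition~\ref{prop:five}, $a_3$ lies on the line
through $a_1$ and $a_2$.
\end{poc}

Choose a nonzero $b\in A$, and then $c\in A\setminus\{0,b,-n/b\}$. Thus
$bc+n\ne0$ and $L=c+\F(b-c)$. The polynomials $ab+n$ with
$a\in A\setminus\{b\}$ are at least four distinct $k$-th powers on the line
\[
        (bc+n)+\F\,b(b-c).
\]
If this line missed $0$, its points would be nonzero and pairwise
nonproportional. But any three points of a line are linearly dependent over
$\F$, so this would contradict Lemma~\ref{lem:indep}. The line therefore
contains $0$, which means that $bc+n\sim b(b-c)$. Exchanging the roles of $b$
and $c$, we obtain
\[
        b(b-c)\sim bc+n\sim c(b-c).
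\]
Hence $b\sim c$. It follows that $A\subset L=b\F$ and $bc+n\sim b^2$. The
nonzero polynomial $n=(bc+n)-bc$ then lies in $b^2\F$, so $n=s^2$ for some
$s\sim b$, and $A\subset s\F$. Finally, $n\sim bc+n$ shows that $n$ is a $k$-th
power. This is the excluded case.
\end{proof}

\end{document}
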